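# A one-page proof of the Hillairet–Marzuola eigenvalue spacing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillairet and Marzuola proved that the low eigenvalues $\lambda$ of $-h^2\partial_x^2+x^\gamma W(x)$ on the half-line are separated by at least $c\,h\lambda^{(\gamma-2)/(2\gamma)}$. We prove this using only the spectral theorem, one differentiation and the Cauchy–Schwarz inequality. The argument treats all energy regimes and all $\gamma>0$ at once, holds for every $h>0$, and gives explicit constants.

## 1. Introduction

Let $V\ge 0$ be continuous on $[0,\infty)$ and let $h>0$. Let $P_h$ be the Dirichlet or Neumann realization of $-h^2\partial_x^2+V$ in $L^2(0,\infty)$. For $\lambda\in\operatorname{spec}P_h$, put
$$
d_h(\lambda)=\operatorname{dist}\bigl(\lambda,\ \operatorname{spec}P_h\setminus\{\lambda\}\bigr).
$$

**Theorem A** (Hillairet–Marzuola [HM1, Theorem 1]). *Let $V=x^\gamma W$, where $\gamma>0$, $W$ is smooth and positive on $[0,\infty)$, and $\liminf_{x\to\infty}V(x)>0$. Then there are $M,h_0,c>0$ such that, for $h\le h_0$, the spectrum of $P_h$ in $[0,M]$ is purely discrete and*
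$$
d_h(\lambda)\ge c\,h\,\lambda^{\frac{\gamma-2}{2\gamma}}\qquad\text{for all }\lambda\in\operatorname{spec}P_h\cap[0,M].
$$

### Previous work

The proof in [HM1] distinguishes three regimes: the bottom of the well, intermediate energies and non-critical energies. The first is handled by comparison with a model operator, and the second is rescaled to the third. The third requires a winding argument for Cauchy data, exponential decay estimates, semiclassical measures for families of potentials, and WKB approximation, with an additional matching step when $\gamma<1$. The constants come from compactness arguments.

To my knowledge, this is the only proof of Theorem A in the literature. Its strategy was recently adapted by Wei [W, §4.3] to inverse-square potentials. The sequel [HM2] derives Bohr–Sommerfeld rules by matched asymptotics, for irrational $\gamma$ and energies bounded away from zero. Dall'Ara and Martini [DM1, Theorem 7.6] prove uniform eigenvalue and gap estimates on the line when $V(-x)\asymp V(x)\asymp xV'(x)$ for all $x\neq0$. That global hypothesis excludes the bounded or non-monotone potentials allowed in Theorem A.

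### What is new

We give a short direct proof of the following stronger statement.

**Theorem B.** *Let $\gamma,a,\ell>0$ and $0<\kappa\le1$. Suppose that $V$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\ell]$, and that*
$$
V(x)\ge a\min(x,\ell)^\gamma\quad(x\ge0),\qquad xV'(x)\ge\kappa V(x)\quad(0<x\le\ell).
\tag{1}
$$
*Set*
$$
M=\frac a4\Bigl(\frac\ell2\Bigr)^{\gamma},\qquad c=\frac{\kappa}{48}\Bigl(\frac a4\Bigr)^{1/\gamma}.
$$
*Then, for every $h>0$, each $\lambda\in\operatorname{spec}P_h\cap[0,M]$ is a positive, simple, isolated eigenvalue, and*
$$
d_h(\lambda)\ge c\,h\,\lambda^{\frac{\gamma-2}{2\gamma}}.
$$

**Theorem B implies Theorem A.** If $V=x^\gamma W$, then $xV'/V=\gamma+xW'/W\to\gamma$ as $x\to0$. So the second condition in (1) holds with $\kappa=\min(1,\gamma/2)$ and $\ell$ small. The first holds for some $a>0$, because $\min_{[0,\ell]}W>0$ and $\inf_{[\ell,\infty)}V>0$. ∎

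The idea is to study two eigenfunctions together. If two eigenvalues are close, a combination $f$ of their eigenfunctions almost solves the eigenvalue equation and has $f(0)=f'(0)=0$. The energy density $h^2|f'|^2+(E-V)|f|^2$ then starts at zero. Where $V$ increases it can only decrease, up to a small error. This is incompatible with $\|f\|=1$.

Both ingredients have precedents. Bourgain and Klein [BK] impose vanishing conditions on elements of a spectral subspace to bound the density of states. The energy density is a classical Sonin-type function. It is used for single eigenfunctions in [DM2, §3.2], and a variant is used for resolvent estimates in [DS]. The contribution here is to combine the two in Lemma 1, which replaces all the asymptotic analysis. No result from the cited papers is used in the proof.

## 2. The proof

Norms are those of $L^2(0,\infty)$, and integrals without limits are over $(0,\infty)$. The operator $P_h\geq 0$ has quadratic form $h^2\|f'\|^2+\int V|f|^2$. A function in its domain satisfies the boundary condition and lies in $H^1(0,\infty)$. It also lies in $H^2(0,R)$ for every $R$, since $V$ is locally bounded.

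Let $\mathcal H[s,t]$ be the range of the spectral projection of $P_h$ for $[s,t]$. By the spectral theorem, a unit vector $f\in\mathcal H[E-\delta,E]$ lies in the domain of $P_h$ and satisfies
$$
\|(P_h-E)f\|\le\delta,\qquad h^2\|f'\|^2+\int V|f|^2\le E.
\tag{2}
$$

Every neighbourhood of a spectral point has a nonzero spectral subspace, and disjoint intervals have orthogonal spectral subspaces. Hence, for $\lambda\in\operatorname{spec}P_h$ and $\varepsilon>0$,
$$
\dim\mathcal H[\lambda-\varepsilon,\lambda+\varepsilon]\le1
\quad\Longrightarrow\quad
\lambda\text{ is a simple eigenvalue and }d_h(\lambda)\ge\varepsilon.
\tag{3}
$$

**Lemma 1.** *Let $E,R,m>0$. Suppose that $V$ is $C^1$ with $V'\ge0$ on $(0,R]$, that $V\ge E$ on $[R,\infty)$, and that*
$$
|V(x)-E|+(R-x)_+V'(x)\ge m\qquad(x>0),
\tag{4}
$$
*where the second term means $0$ for $x\ge R$. Then*
$$
\dim\mathcal H[E-\delta,E]\le1\qquad\text{whenever}\qquad 0<\delta<\frac{mh}{6R\sqrt E}.
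$$

*Proof.* Suppose the dimension is at least two. The boundary condition makes one of $f(0)$, $f'(0)$ vanish, and the vanishing of the other is a single linear condition. So $\mathcal H[E-\delta,E]$ contains a unit vector $f$ with $f(0)=f'(0)=0$. Put
$$
g=(P_h-E)f,\qquad Q=h^2|f'|^2+(E-V)|f|^2 .
$$
Since $V'\ge0$ and $V$ is continuous at $0$, $V'$ is integrable on $(0,R)$. Thus $Q$ is absolutely continuous on $[0,R]$, with
$$
Q(0)=0,\qquad Q'=-V'|f|^2-2\operatorname{Re}\bigl(g\,\overline{f'}\bigr).
$$
By (2), $2\|g\|\,\|f'\|\le\eta$, where $\eta=2\delta\sqrt E/h$. Integrating $Q'$ and discarding $h^2|f'(x)|^2$ gives
$$
(E-V(x))\,|f(x)|^2+\int_0^xV'|f|^2\le\eta\qquad(0\le x\le R).
\tag{5}
$$
We use (5) twice, each time with the inequality $\int(E-V)|f|^2\ge0$ from (2).

First drop the integral in (5). This gives $(E-V)_+|f|^2\le\eta$ on $[0,R]$, and $(E-V)_+$ vanishes beyond $R$. Since $|t|=2t_+-t$,
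$$
\int|V-E|\,|f|^2\le2\int(E-V)_+|f|^2\le2R\eta .
\tag{6}
$$

Next integrate (5) over $[0,R]$. The first term contributes $\int_0^R(E-V)|f|^2\ge\int(E-V)|f|^2\ge0$. So, by Fubini's theorem,
$$
\int_0^R(R-x)\,V'|f|^2\le R\eta .
\tag{7}
$$

Adding (6) and (7) and using (4), we get $m\le3R\eta=6R\delta\sqrt E/h$. This contradicts the assumption on $\delta$. ∎

The second lemma is the usual uncertainty principle.

**Lemma 2.** *Let $E,R>0$. If $V\ge2E$ on $[R,\infty)$ and $\mathcal H[0,E]\ne\{0\}$, then $h\le4R\sqrt E$.*

*Proof.* Take a unit vector $f\in\mathcal H[0,E]$. By (2), $\int_R^\infty|f|^2\le\frac12$ and
$$
|f(x)|^2=-2\operatorname{Re}\int_x^\infty f'\bar f\le\frac{2\sqrt E}{h}.
$$
Hence $\frac12\le\int_0^R|f|^2\le2R\sqrt E/h$. ∎

**Proof of Theorem B.** Let $\lambda\in\operatorname{spec}P_h\cap[0,M]$. If $\lambda=0$, then Lemma 2 with $R=\ell$ and $E\downarrow0$ gives $h=0$. So $\lambda>0$. Set
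$$
R=2\Bigl(\frac{4\lambda}a\Bigr)^{1/\gamma},\qquad
\varepsilon=\frac{\kappa h\sqrt\lambda}{24R}=c\,h\,\lambda^{\frac{\gamma-2}{2\gamma}},\qquad
E=\lambda+\varepsilon .
$$
Since $\lambda\le M$, we have $R\le\ell$. By (1), $V'\ge0$ on $(0,R]$ and $V\ge4\lambda$ on $[R/2,\infty)$. Lemma 2 at energy $2\lambda$ gives $h\le4R\sqrt{2\lambda}$, so $\varepsilon<\lambda$. Thus $\lambda<E<2\lambda$, and in particular $V\ge E$ on $[R,\infty)$.

Condition (4) holds with $m=\kappa E/2$. This is clear where $|V-E|\ge E/2$. At any other point, $E/2<V(x)<4\lambda$. Hence $x<R/2$, and
$$
(R-x)V'(x)\ge xV'(x)\ge\kappa V(x)\ge\kappa E/2 .
$$
Finally,
$$
2\varepsilon=\frac{\kappa h\sqrt\lambda}{12R}<\frac{\kappa h\sqrt E}{12R}=\frac{mh}{6R\sqrt E}.
$$
Lemma 1 with $\delta=2\varepsilon$ gives $\dim\mathcal H[\lambda-\varepsilon,\lambda+\varepsilon]\le1$, and (3) finishes the proof. ∎

This proves Theorem A in full, including the discreteness of the spectrum.

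## 3. Complements

Nothing in this section is needed for Theorems A and B.

### Families of potentials

Theorem 2 of [HM1] gives spacing of order $h$ at non-critical energies, uniformly over families of potentials. Lemma 1 gives an explicit version.

**Corollary C.** *Let $0<b<b'<R$ and $\mu,\sigma>0$. Let $V\ge0$ be continuous on $[0,\infty)$ and $C^1$ with $V'\ge0$ on $(0,R]$. Suppose that $\lambda\in\operatorname{spec}P_h$ and*
$$
V\le\lambda-\mu\ \text{ on }[0,b],\qquad
V'\ge\sigma\ \text{ on }[b,b'],\qquad
V\ge\lambda+2\mu\ \text{ on }[b',\infty).
$$
*Put $m=\min\{\mu,(R-b')\sigma\}$. Then $\lambda$ is a simple eigenvalue and*
$$
d_h(\lambda)\ge\min\Bigl\{\mu,\ \frac{mh}{12R\sqrt{\lambda+\mu}}\Bigr\}.
$$

*Proof.* Let $\varepsilon>0$ be smaller than this minimum, and put $E=\lambda+\varepsilon$. Outside $[b,b']$ we have $|V-E|\ge\mu$. On $[b,b']$ we have $(R-x)V'\ge(R-b')\sigma$. So Lemma 1 applies with $\delta=2\varepsilon$, and (3) gives the claim. ∎

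The three displayed hypotheses are the uniform bounds with which [HM1, §3.4] works.

The corollary also enlarges the energy window. Suppose that $V$ is as in Theorem A, with $V'>0$ on $(0,R]$ and $V\ge V(R)$ on $[R,\infty)$. Let $M$ be given by Theorem B, and let $M<M_1<V(R)$. Choose $0<b<b'<R$ with $V(b)<M$ and $V(b')>M_1$. Corollary C then applies with the same $\mu,\sigma$ to all spectral points in $[M,M_1]$. So Theorem A holds on $[0,M_1]$, with $h_0=1$ and a possibly smaller $c$.

### Rougher potentials

Theorem B needs no second derivative of $V$, and no limit of $V(x)/x^\gamma$ at $0$. For example, it covers $V=x^\gamma\bigl(2+\sin(\beta\log x)\bigr)$ with $0<\beta<\gamma$, since then $xV'\ge(\gamma-\beta)V$.

### Sharpness

For $V=x^\gamma$, the number $\ell$ is arbitrary, so Theorem B covers the whole spectrum. Weyl's law gives $\lambda_n\sim C_\gamma(hn)^{2\gamma/(\gamma+2)}$ as $n\to\infty$. The mean gap between $\lambda_n$ and $\lambda_{2n}$ is therefore comparable to $\lambda_n/n\asymp h\lambda_n^{(\gamma-2)/(2\gamma)}$. So the order of the bound is optimal. We have not tried to optimize the constant.
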